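# The exact Hausdorff measure of the endpoints of disjoint geodesics in the directed landscape, at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bates, Ganguly and Hammond proved that, for fixed initial and terminal times, two sets of endpoints of disjoint geodesics in the directed landscape have Hausdorff dimension 1/2. They predicted that this holds for all times simultaneously. We prove their prediction in a sharp form. Almost surely, for all times and all starting points, the Hausdorff measure of each set in the gauge $\sqrt{r\log\log(1/r)}$ is an explicit multiple of the associated shock measure. We also find the exact asymptotics of the covering numbers of every compact subset. The same conclusions hold for the difference of any two KPZ fixed points driven by the same landscape.

## 1. Introduction

Let $\mathcal L(x,s;y,t)$ be the directed landscape [DOV]. For $s<t$ and $x_1\le x_2$, let $\mathcal D^{x_1,x_2}_{s,t}$ be the set of $y\in\mathbb R$ for which there are geodesics $\gamma_i$ from $(x_i,s)$ to $(y,t)$ with $\gamma_1<\gamma_2$ on $(s,t)$. Put
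$$\mathcal D_{s,t}=\{(x,y): y\in \mathcal D^{x,x}_{s,t}\}.$$
The *shock measure* $\mu_{s,t}=\partial_x\partial_y\mathcal L(x,s;y,t)$ is given by
$$\mu_{s,t}([x_1,x_2]\times[y_1,y_2])=\mathcal L(x_1,s;y_1,t)+\mathcal L(x_2,s;y_2,t)-\mathcal L(x_1,s;y_2,t)-\mathcal L(x_2,s;y_1,t).$$
We write $\mu^{x_1,x_2}_{s,t}=\mu_{s,t}([x_1,x_2]\times\cdot\,)$.

### Previous results

Building on Basu, Ganguly and Hammond [BaGH], Bates, Ganguly and Hammond [BGH, Theorems 1.9 and 1.10] proved the following for fixed $s<t$ and $x_1<x_2$. Almost surely, $\mathcal D^{x_1,x_2}_{s,t}$ and $\mathcal D_{s,t}$ are the supports of $\mu^{x_1,x_2}_{s,t}$ and $\mu_{s,t}$, and both have Hausdorff dimension $1/2$. In their Remark 1.11 they predicted that the dimension statements hold for all times simultaneously.

Later work established the following.

- For fixed $x_1,x_2,s,t$, Ganguly and Hegde [GH] compared the distribution function of $\mu^{x_1,x_2}_{s,t}$ with Brownian local time. Dauvergne [D1, Theorem 1.4] proved that it is locally absolutely continuous with respect to a Brownian running maximum. Classical results [TW, P, S] then give the exact Hausdorff measure and covering asymptotics of the one-dimensional set for fixed parameters.
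- For the planar set at fixed times, Dauvergne and Pankratz [DP, Corollary 1.3] gave a locally finite decomposition into subsets of decreasing curves. Tassopoulos and Sarkar [TS, Theorem 8.2] studied its dimension through the Airy line ensemble.
- Ganguly and Zhang [GZ] and Dauvergne [D2] computed dimensions of related space-time sets. These dimensions do not control every individual time slice.
- For differences of Busemann functions in exceptional directions, Busani, Seppäläinen and Sorensen [BSS] proved dimension $1/2$ at a fixed time, hence at all rational times; see also [RS, Remark 3.2].

### New results

Let $\phi$ be an increasing homeomorphism of $[0,\infty)$ with
$$\phi(r)=\sqrt{r\log\log(1/r)}\qquad\text{for small } r>0.$$
Let $\mathcal H$ be the corresponding Hausdorff measure:
$$\mathcal H(B)=\lim_{\delta\downarrow0}\inf\Big\{\sum_i\phi(\operatorname{diam}U_i): B\subset\bigcup_iU_i,\ \operatorname{diam}U_i\le\delta\Big\}.$$
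Let $N_\varepsilon(B)$ be the least number of sets of diameter at most $\varepsilon$ that cover $B$. All distances are Euclidean. Set
$$c_1=2^{3/2},\qquad c_2=2^{3/4},\qquad \kappa_1=\sqrt{8/\pi},\qquad \kappa_2=\sqrt{2/\pi}\int_0^1\big(u^2+(1-u)^2\big)^{-1/4}du .$$
For $d\in\{1,2\}$, say that a closed set $R\subset\mathbb R^d$ **exactly carries** a Radon measure $\nu$ if, for every compact $C\subset \mathbb R^d$,
$$\nu(C)=c_d\,\mathcal H(C\cap R)=\kappa_d\lim_{\varepsilon\downarrow0}\sqrt\varepsilon\,N_\varepsilon(C\cap R).$$

**Theorem 1.** *Almost surely, the following hold simultaneously for all $s<t$ and all $x_1<x_2$.*

*(a) $\mathcal D_{s,t}$ exactly carries $\mu_{s,t}$.*

*(b) $\mathcal D^{x_1,x_2}_{s,t}$ exactly carries $\mu^{x_1,x_2}_{s,t}$.*

*In particular, all these sets have Hausdorff and packing dimension $1/2$.*

Call $f:\mathbb R\to[-\infty,\infty)$ *admissible* if it is upper semicontinuous, not identically $-\infty$, and bounded above by $C(1+|x|)$ for some $C$. For a continuous function $w$, let $S(w)$ be the closed set of points having no neighbourhood on which $w$ is constant.

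**Theorem 2.** *Almost surely, the following holds simultaneously for all $s<t$ and all admissible $f_1,f_2$. The function*
$$w(y)=\max_x\{f_2(x)+\mathcal L(x,s;y,t)\}-\max_x\{f_1(x)+\mathcal L(x,s;y,t)\}$$
*has locally bounded variation, and $S(w)$ exactly carries its total variation measure $|dw|$. In particular, $S(w)$ has dimension $1/2$ in every open interval that it meets.*

To my knowledge, Theorem 1(a) is new even at a single fixed pair of times. In Theorems 1(b) and 2, the novelty is that there are no exceptional times, starting points or initial conditions. This is new already for the dimension, and it proves the prediction of [BGH].

Busemann functions solve the time-reversed evolution and grow at most linearly (see [BSS] and [RS, §2.2]). Theorem 2 therefore also extends the dimension statement for their differences to all times.

### Method

We show that near any point, and at any pair of times, $\mathcal L$ is an explicit function of finitely many members of a countable family of fields. Up to additive constants, each field has a law equivalent to that of the difference of two stationary solutions. The inverse of such a difference is a subordinator at each fixed time. This gives estimates with superpolynomially small failure probability, which extend from a fine grid to all times.

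Cutting geodesics at an intermediate time follows [D2, DP], and the finiteness of their middle portions is a known form of coalescence [DSV, GZ]. The density-and-covering scheme for Hausdorff measure is classical [TW, PT]. Perkins [P] proved an analogous uniform theorem for Brownian level sets. Renewal arguments for covering numbers of subordinators appear in [S].

We write $|E|$ for Lebesgue outer measure and $\|\cdot\|$ for the Euclidean norm.

## 2. Inputs

We use the following known facts. The pathwise statements hold on a single event of probability one.

**(L1)** [DOV, §§9–10] For $s<r<t$,
$$\mathcal L(x,s;y,t)=\max_z\{\mathcal L(x,s;z,r)+\mathcal L(z,r;y,t)\},$$
and $\mu_{s,t}\ge0$. The restrictions of $\mathcal L$ to times before and after a fixed time are independent. The law of $\mathcal L$ is invariant under time shifts, and $\hat{\mathcal L}(x,s;y,t)=\mathcal L(-y,-t;-x,-s)$ has the same law.

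**(L2)** [DOV, Proposition 10.5, Corollary 10.7] $\mathcal L$ is locally $1/4$-Hölder on $\{s<t\}$. For each $T$ there is a random $C$ such that, for $-T\le s<t\le T$ and all $x,y$,
$$\Big|\mathcal L(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le C\log^2(2+|x|+|y|).$$

**(L3)** [DOV, Lemma 13.2], [BGH, §2] Leftmost and rightmost geodesics always exist. A point $(z,r)$ lies on a geodesic from $(x,s)$ to $(y,t)$ exactly when $z$ attains the maximum in (L1). In that case, geodesics to and from $(z,r)$ concatenate to a geodesic.

If $x_1\le x_2$ and $y_1\le y_2$, the leftmost geodesic from $(x_1,s)$ to $(y_1,t)$ is weakly left of every geodesic from $(x_2,s)$ to $(y_2,t)$. The symmetric statement holds for rightmost geodesics. If both inequalities are strict, every geodesic of the first kind is weakly left of every geodesic of the second kind.

**(L4)** ([DSV, Lemma 3.1] and [B, Proposition 17]; see also [D2, §3].) Every sequence of geodesics $\gamma_n$ on $[s,t]$ with bounded endpoints has a subsequence converging uniformly to a geodesic $\gamma$. Along this subsequence, for each compact $J\subset(s,t)$, eventually $\gamma_n=\gamma$ on $J$.

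**(L5)** (Invariance of the stationary horizon [BSS, Theorem 2.1], in the description of [BSS2, Definition D.1].) Let $W_1,W_2$ be independent two-sided Brownian motions of variance $2$ and drifts $0$ and $2$, independent of $\mathcal L$. Put
$$M(x)=\sup_{x'\le x}(W_2-W_1)(x'),\qquad f_1=W_1,\qquad f_2=W_1+M.$$
For a fixed $r$ and $t>r$, define
$$u^m_t(y)=\max_z\{f_m(z)+\mathcal L(z,r;y,t)\},\qquad \Delta_t=u^2_t-u^1_t. \tag{1}$$
Then $\Delta_t-\Delta_t(0)$ has the law of $M-M(0)$ for each fixed $t>r$.

We call $\Delta$ the *stationary field started at $r$*.

**Lemma 3.** *Almost surely, for all $s<t$:*

*(a) If all geodesics from $(x,s)$ to $(y,t)$ pass through a point $p\in\mathbb R\times(s,t)$, then so do all geodesics from $(x',s)$ to $(y',t)$, for $(x',y')$ near $(x,y)$.*

*(b) For compact intervals $K\subset\mathbb R$ and $J\subset(s,t)$, the geodesics from $K\times\{s\}$ to $K\times\{t\}$ have only finitely many distinct restrictions to $J$.*

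*Proof.* For (a), apply (L4) to a sequence of counterexamples with endpoints tending to $(x,y)$. For (b), apply it to a sequence with pairwise distinct restrictions. ∎

The next lemma is a variant of [BGH, Proposition 4.1] that covers all starting points at once.

**Lemma 4.** *Almost surely, for all $s<t$ and $x_1\le x_2$, we have $y\in\mathcal D^{x_1,x_2}_{s,t}$ if and only if $[x_1,x_2]\times\{y\}$ meets $\operatorname{supp}\mu_{s,t}$.*

*Proof.* The segment misses the support exactly when it lies in the interior of a rectangle $[x_1',x_2']\times[y_1,y_2]$ of mass zero.

Suppose $y\notin\mathcal D^{x_1,x_2}_{s,t}$. The leftmost geodesic from $x_1$ to $y$ and the rightmost from $x_2$ to $y$ meet at some $p\in\mathbb R\times(s,t)$. By (L3), all geodesics from $x_1$ or $x_2$ to $y$ pass through $p$. By Lemma 3(a), so do the geodesics corresponding to the four corners of a sufficiently tight rectangle. The four terms defining its mass then cancel.

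Conversely, suppose such a rectangle has mass zero. Geodesics from $x_1'$ to $y_2$ and from $x_2'$ to $y_1$ cross at some $p\in\mathbb R\times(s,t)$. Exchange their portions after $p$. Since the mass is zero, the resulting paths from $x_1'$ to $y_1$ and from $x_2'$ to $y_2$ are both geodesics. By (L3) they force every geodesic from $x_1$ or $x_2$ to $y$ through $p$. ∎

## 3. Two deterministic lemmas

Call a closed set $R\subset\mathbb R^d$ *regular* if every compact $C\subset R$ satisfies
$$\lim_{\varepsilon\downarrow0}\sqrt\varepsilon N_\varepsilon(C)=m(C)<\infty,\qquad\text{where } m=(c_d/\kappa_d)\mathcal H.$$
Thus $R$ exactly carries $\nu$ if and only if $R$ is regular and $\nu=c_d\mathcal H|_R$. Finite sets are regular, as are closed subsets of regular sets.

**Lemma 5.** *A finite union of regular sets is regular. Consequently, regularity is a local property.*

*Proof.* It suffices to find the covering asymptotics of $C_1\cup C_2$, where $C_1,C_2$ are compact, nonempty and regular. For $\rho>0$ let
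$$F=\{x\in C_2:\operatorname{dist}(x,C_1)\ge\rho\},\qquad G=\{x\in C_2:\operatorname{dist}(x,C_1)\le\rho\}.$$
For $\varepsilon<\rho$ we have $N_\varepsilon(C_1\cup C_2)\ge N_\varepsilon(C_1)+N_\varepsilon(F)$. Letting $\varepsilon\to0$ and then $\rho\to0$ gives the lower bound.

Fix $\eta>0$. In an optimal $\eta\varepsilon$-cover of $G$, at least $N_{\eta\varepsilon}(G\cap C_1)$ sets meet $C_1$. These sets lie in the $\eta\varepsilon$-neighbourhood of $C_1$. Hence
$$N_{(1+2\eta)\varepsilon}(C_1\cup C_2)\le N_\varepsilon(C_1)+N_\varepsilon(F)+N_{\eta\varepsilon}(G)-N_{\eta\varepsilon}(G\cap C_1).$$
After multiplication by $\sqrt\varepsilon$, the right side has limit at most $m(C_1\cup C_2)+\eta^{-1/2}m(G\setminus C_1)$. Let $\rho\to0$ and then $\eta\to0$. ∎

**Lemma 6.** *On an open rectangle $U$, let $H_i(x,y)=F_i(x)+G_i(y)$, $1\le i\le n$, be continuous. Suppose $F_j-F_i$ and $G_j-G_i$ are nondecreasing whenever $i<j$. Let $E_{ij}$ be the set where the smallest index attaining $\Lambda=\max_qH_q$ is $i$ and the largest is $j$. Then, as measures on $U$,*
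$$\partial_x\partial_y\Lambda=\sum_{i<j}\mathbf 1_{E_{ij}}\,\partial_x\partial_y\max(H_i,H_j).$$

*Proof.* Let $l(x,y)$ and $k(x,y)$ be the smallest and largest maximizing indices. Both are nondecreasing in each variable. Also $l$ is lower semicontinuous and $k$ is upper semicontinuous. Put
$$\alpha_q=d(F_{q+1}-F_q),\qquad \Gamma_q=\{l\le q<k\}.$$

For fixed $y$, the level sets of $k(\cdot,y)$ are intervals. The Stieltjes measure of the continuous function $\Lambda(\cdot,y)-F_1$ is therefore
$$\sum_q\mathbf 1\{k(x,y)>q\}\,\alpha_q(dx). \tag{2}$$
The same formula holds with $l$ in place of $k$. Thus $\alpha_q\{x:(x,y)\in\Gamma_q\}=0$ for every $y$. The vertical sections of $\Gamma_q$ are intervals. Considering rational $y$, we see that for $\alpha_q$-almost every $x$ the section has at most one point.

For such $x$, the condition $k(x,y_1)\le q<k(x,y_2)$ is equivalent to the section meeting $(y_1,y_2]$. Indeed, if the condition holds, then $\min\{y:k(x,y)>q\}$ belongs to the section by semicontinuity. Conversely, if the section meets $(y_1,y_2]$, then $k(x,y_2)>q$, and $k(x,y_1)>q$ would make $y_1$ a second point of the section.

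Subtracting (2) at $y_1$ from (2) at $y_2$ now gives, first for rectangles and then for Borel sets $B$,
$$\begin{aligned}\partial_x\partial_y\Lambda(B)&=\sum_q\int\#\{y:(x,y)\in B\cap\Gamma_q\}\,\alpha_q(dx)\\&=\sum_{i<j}\int\#\{y:(x,y)\in B\cap E_{ij}\}\,d(F_j-F_i)(x).\end{aligned}$$
Apply the same formula to the pair $H_i,H_j$ and the set $B\cap E_{ij}\subset\{H_i=H_j\}$. It identifies the $(i,j)$ term as claimed. ∎

## 4. The theorem for stationary fields

**Lemma 7.** *Let $\Delta$ be the stationary field started at $0$. Almost surely:*

*(a) $\Delta$ is locally $1/4$-Hölder on $(0,\infty)\times\mathbb R$. Each $\Delta_t$ is nondecreasing, and $\Delta_t(y)\to\pm\infty$ as $y\to\pm\infty$, locally uniformly in $t$.*

*(b) For compact $J\subset(0,\infty)$ and $K\subset\mathbb R$ there is a random $C$ such that, for $t'\le t$ in $J$, every point of $S(\Delta_t)\cap K$ is within $C\sqrt{t-t'}$ of $S(\Delta_{t'})$.*

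*Proof.* We have $f_1(z)=o(|z|)$ and $f_2(z)=2z+o(|z|)$. By (L2), the maximizers in (1) are locally bounded, so $u^1$ and $u^2$ are locally $1/4$-Hölder. Also by (L2), $u^1_t(y)=o(|y|)$ and $u_t^2(y)=2y+o(|y|)$, locally uniformly in $t$. Monotonicity follows from (L5) at rational times and continuity. This proves (a).

For $t'<t$, (L1) gives $u_t^m(y)=\max_z\{u^m_{t'}(z)+\mathcal L(z,t';y,t)\}$. Comparing a maximizer $z$ with the candidate $y$ and using (L2) yields
$$(z-y)^2\le C(t-t')(1+|y|+|z|).$$
So $|z-y|\le C'\sqrt{t-t'}$ for $y$ in a bounded neighbourhood of $K$. If $\Delta_{t'}$ is constant within distance $2C'\sqrt{t-t'}$ of $y\in K$, then $\Delta_t$ equals the same constant near $y$. This proves (b). ∎

Fix $d\in\{1,2\}$. Let $A=(A_1,\dots,A_d)$ consist of continuous nondecreasing surjections $\mathbb R\to\mathbb R$. Their inverses
$$Z^A_i(a)=\max\{x:A_i(x)=a\}$$
are right-continuous and strictly increasing, and $S(A_i)\cap A_i^{-1}(a)=\{Z^A_i(a-),Z^A_i(a)\}$. For $E\subset\mathbb R$ put
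$$Q^A(E)=\prod_{i=1}^d\big(S(A_i)\cap A_i^{-1}(E)\big),\qquad R^A(E)=\bigcup_{a\in E}Q^A(\{a\}).$$
The set $R^A(E)$ differs from $Z^A(E)$ by countably many points, and it is compact when $E$ is. Let $\nu^A$ be the image of Lebesgue measure under $Z^A$. When $d=1$, $R^A(\mathbb R)=S(A_1)$ and $\nu^A=dA_1$.

**Proposition 8.** *Let $\Delta^1,\dots,\Delta^d$ be independent stationary fields started at $0$. Almost surely, for all $t_i>0$ and $b_i\in\mathbb R$, the set $R^A(\mathbb R)$ exactly carries $\nu^A$, where $A_i=\Delta^i_{t_i}-b_i$.*

The rest of this section proves the proposition.

### 4.1 Estimates for a stable process

Let $Z=(Z_1,\dots,Z_d)$ consist of the first-passage processes of independent driftless Brownian motions of variance $4$. Extend it to a two-sided Lévy process. For $a>0$, $Z(a)$ has the law of $(a^2/(4\zeta_i^2))_{i\le d}$, with independent standard Gaussians $\zeta_i$. In particular,
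$$\mathbb P(Z_i(a)>x)\le a/\sqrt x. \tag{3}$$

If $\|Z(1)\|\le u$, then $\sum_i1/Z_i(1)\ge d^{3/2}/u$. Since $\mathbb P(\sum_i\zeta_i^2\ge v)\le e^{-v/2}$ for $d\le2$, this event has probability at most $\exp(-d^{3/2}/(8u))$. Requiring $Z_i(1)\le u/\sqrt d$ for each $i$ gives a matching lower bound on the exponential scale. As $c_d^2=8/d^{3/2}$,
$$\mathbb P(\|Z(1)\|\le u)=\exp\Big(-\frac{1+o(1)}{c_d^2u}\Big),\qquad u\to0. \tag{4}$$

Call $[a,b]$ *$c$-dense* for a path $Z$ if $a<b$ and $c\,\phi(\|Z(b)-Z(a)\|)\le b-a$. Since $\phi^{-1}(a/c)\sim a^2/(c^2\log\log(1/a))$, scaling and (4) give
$$\mathbb P([0,a]\text{ is $c$-dense})=(\log(1/a))^{-(c/c_d)^2+o(1)},\qquad a\to0. \tag{5}$$

**Lemma 9.** *Let $0<c<c_d$ and $L=\log(1/h)$. For small $h$, with probability at least $1-1/L$, some interval $[0,\ell]$ with $h^{3/4}\le\ell\le h^{1/2}$ is $c$-dense for $Z$.*

*Proof.* Fix $c<\tilde c<c_d$. Put $\ell_k=h^{3/4}L^{3k}$ for $0\le k\le L/(12\log L)$, so that $\ell_k\le h^{1/2}$. The events that $[\ell_{k-1},\ell_k]$ is $\tilde c$-dense are independent. By (5), each has probability at least $L^{-1+\eta}$ for some $\eta>0$. So one of them occurs, except with probability $o(1/L)$.

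By (3), $\mathbb P(\|Z(\ell_{k-1})\|>\ell_k^2/L)=O(L^{-5/2})$. The union of these events over $k$ has probability $o(1/L)$. Outside both exceptional events, some $k$ satisfies
$$\|Z(\ell_k)\|\le\phi^{-1}(\ell_k/\tilde c)+\ell_k^2/L\le\phi^{-1}(\ell_k/c).$$
The last inequality holds for small $h$ because $\log\log(1/\ell_k)\sim\log L$. ∎

Let $T=\inf\{a>0:\|Z(a)\|>1\}$. By (4), $T$ has Gaussian tails. By monotonicity and scaling,
$$\mathbb ET=\int_0^\infty\mathbb P(a^2\|Z(1)\|\le1)\,da=2\,\mathbb E\Big(\sum_i\zeta_i^{-4}\Big)^{-1/4}=\kappa_d. \tag{6}$$
For $d=2$, the last equality follows from polar coordinates $(\rho,\omega)$ and the substitution $u=\sin^2\omega$.

From now on $h$ ranges over $\{1/n:n\in\mathbb N\}$. Events indexed by $h$ hold *with overwhelming probability* (w.o.p.) if their complements have probability $O(h^p)$ for every $p$.

**Lemma 10.** *For $0\le j<1/h$, let $\xi_j$ be a function of the increments of $Z$ on $[jh-2\sqrt h,jh+2\sqrt h]$. Suppose the $\xi_j$ are identically distributed and each of their moments is bounded uniformly in $h$. Then w.o.p.*
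$$h\sum_j\xi_j\le\mathbb E\xi_0+h^{1/5}.$$

*Proof.* Split the indices into $O(h^{-1/2})$ residue classes, each containing $O(h^{-1/2})$ independent variables. For $p\ge2$, the Marcinkiewicz–Zygmund inequality bounds the $L^p$ norm of each centred class sum by $C_ph^{-1/4}$. So $h\sum_j(\xi_j-\mathbb E\xi_j)$ has $L^p$ norm $O(h^{1/4})$. Apply Markov's inequality. ∎

### 4.2 Reduction to a grid

Fix integers $y_*$ and $P\ge2$. For $\theta=(t_i,b_i)_{i\le d}$ in $\Theta=([1/P,P]\times[1,P])^d$, set
$$A_i^\theta=\Delta^i_{t_i}-\Delta^i_{t_i}(y_*)-b_i.$$
Write $Z^\theta,Q^\theta,R^\theta$ for the associated objects. Let $\nu^\theta$ be the image under $Z^\theta$ of Lebesgue measure on $[0,1]$.

It suffices to prove that almost surely $R^\theta([0,1])$ exactly carries $\nu^\theta$ for every $\theta\in\Theta$. Indeed, take $A$ as in Proposition 8 and $k\in\mathbb Z$. By Lemma 7(a), $(A_i-k)_i$ equals some $A^\theta$ for a suitable pair $(y_*,P)$. Lemma 5 then joins the pieces $R^A([k,k+1])$, which form a locally finite family with finite overlaps.

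**Law at a fixed parameter.** By (L5) and the strong Markov property, the inverse of $\Delta_t-\Delta_t(y_*)$ has, at nonnegative levels, the increments of the first-passage process of a Brownian motion with variance $4$ and drift $2$. Up to the passage time $\tau$ of level $a$, the Girsanov density relative to driftless motion is $e^{(a-\tau)/2}\le e^{a/2}$. Hence, for each $\theta\in\Theta$, the law of the increments of $Z^\theta$ on $[-1,2]$ is at most $e^{d(P+2)/2}$ times the corresponding law for $Z$.

Let $\Theta_h\subset\Theta$ be the product grid of mesh $h^9$ based at the smallest corner of $\Theta$. It has polynomially many points in $1/h$. A union bound and Borel–Cantelli give the following.

**Transfer principle.** *If a property of the increments of $Z$ on $[-1,2]$ holds w.o.p., then almost surely, for all small $h$, it holds for $Z^{\theta'}$ for every $\theta'\in\Theta_h$.*

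We apply this only countably many times, since the auxiliary constants and interval endpoints below can be taken rational.

**Comparison with the grid.** For $\theta\in\Theta$, let $\theta'\in\Theta_h$ be obtained by rounding every coordinate down. Almost surely, for all small $h$, all $\theta$, and all $-1/2\le a\le b\le3/2$,
$$Z^{\theta'}(a-h)\le Z^\theta(a-)\le Z^\theta(a)\le Z^{\theta'}(a+h)\quad\text{coordinatewise}, \tag{7}$$
$$Q^\theta([a,b])\ \text{ lies within distance $h^2$ of }\ Q^{\theta'}([a-h,b+h]). \tag{8}$$

To see this, note that by Lemma 7(a) all relevant points lie in one random compact interval. There $|A_i^\theta-A_i^{\theta'}|\le Ch^{9/4}<h$, which gives (7). For $x\in S(A_i^\theta)$ in that interval, Lemma 7(b) gives $x'\in S(A_i^{\theta'})$ with $|x-x'|\le Ch^{9/2}$. Hölder continuity then gives $|A_i^{\theta'}(x')-A_i^\theta(x)|\le Ch^{9/8}<h$. This proves (8).

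For $0\le j<1/h$, define the cells and enlarged cells
$$J_j=[jh,(j+1)h],\qquad J_j^+=[(j-1)h,(j+2)h].$$
For a path $Z$, put $n_j=N_{h^2}(Q(J_j^+))$, where $Q(E)=\prod_i\{Z_i(a-),Z_i(a):a\in E\}$. By (8),
$$R^\theta(J_j)\text{ is covered by } n_j \text{ sets of diameter at most }3h^2, \tag{9}$$
where $n_j$ is computed from $Z^{\theta'}$.

For the stable process, $n_j$ has the law of $N_1(Q([0,3]))$ by scaling. This variable has all moments. Indeed, the number of intervals of length $1/2$ in a greedy cover of the closure of $Z_i([0,3])$ is a renewal count with positive i.i.d. waiting times, and products of such intervals have diameter at most $1$.

### 4.3 Lower bound on Hausdorff measure

Fix $c>c'>c_d$ and an integer $m$ with $c(1-4/m)\ge c'$. Let $\xi_j$ indicate that $[jh,(j+k)h]$ is $c'$-dense for some $1\le k\le2m$. By (5) and Lemma 10, there is $\eta>0$ such that w.o.p.
$$h\sum_j\xi_j\le(\log(1/h))^{-1-\eta}.$$
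Transfer this bound to the grid, and fix any $\theta\in\Theta$.

Suppose $I\subset[0,1]$ is $c$-dense for $Z^\theta$ and $mh\le|I|\le2mh$. Move each endpoint of $I$ inward, by between $h$ and $2h$, to a point of $h\mathbb Z$. By (7) and the choice of $m$, the resulting interval is $c'$-dense for $Z^{\theta'}$. Hence the union of all such $I$ has measure at most $(2m+2)(\log(1/h))^{-1-\eta}$.

This bound is summable along $h=2^{-n}$. Let $E_\rho$ be the set of $a\in[0,1]$ lying in no $c$-dense subinterval of $[0,1]$ of length at most $\rho$. By Borel–Cantelli for Lebesgue measure, $E_\rho$ increases to a set of full measure as $\rho\downarrow0$.

Recall that $A_1^\theta(Z_1^\theta(a))=a$ and that $A_1^\theta$ is continuous. So if $U\subset\mathbb R^d$ has sufficiently small diameter, any two points $a<b$ of $E_\rho\cap(Z^\theta)^{-1}(U)$ satisfy $b-a\le\rho$. By the definition of $E_\rho$, they then satisfy $b-a\le c\,\phi(\operatorname{diam}U)$. Summing over covers gives
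$$|E_\rho\cap(Z^\theta)^{-1}(C)|\le c\,\mathcal H(C\cap R^\theta([0,1]))$$
for every compact $C$. Letting $\rho\downarrow0$ and $c\downarrow c_d$, we obtain
$$\nu^\theta(C)\le c_d\,\mathcal H(C\cap R^\theta([0,1])). \tag{10}$$

### 4.4 Upper bound on Hausdorff measure

Fix $0<c<c'<c_d$ and put $L=\log(1/h)$. Call $j$ *good* if $[(j-1)h,(j-1)h+\ell]$ is $c'$-dense for some $\ell\in[h^{3/4},h^{1/2}]$. Otherwise call it *bad*. Lemma 9 and Cauchy–Schwarz give $\mathbb E[n_j\mathbf 1\{j\text{ bad}\}]\le CL^{-1/2}$. By Lemma 10, w.o.p.
$$h\sum_{j\text{ bad}}n_j\le C'L^{-1/2}. \tag{11}$$
Transfer this to the grid, fix any $\theta$, and classify the cells using $Z^{\theta'}$.

Call a closed interval $I$ *cheap* if $c\,\phi(\operatorname{diam}R^\theta(I))\le|I|$. If $j$ is good, then $[jh,(j-2)h+\ell]$ contains $J_j$ and is cheap for small $h$. This follows from (7) and the inequality $(c/c')\ell\le\ell-2h$. Its length is at most $\sqrt h$.

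Let $I\subset[0,1]$ be an interval. Cover the good cells meeting $I$ by these cheap intervals, and pass to a minimal subcover. No point lies in more than two of its intervals. Their images under $R^\theta$ therefore have total $\phi$-cost at most $(2|I|+O(\sqrt h))/c$.

By (9) and (11), the images of the bad cells can be covered at cost
$$\phi(3h^2)\sum_{j\text{ bad}}n_j=O\Big(\sqrt{(\log L)/L}\Big)\longrightarrow0.$$
All diameters in these covers tend to zero. Thus $\mathcal H(R^\theta(I))\le2|I|/c$. In particular, $\mathcal H(R^\theta(E))=0$ for every Lebesgue-null $E\subset[0,1]$.

It remains to remove the factor $2$. Since $n_j\ge1$, (11) shows that the total length of the bad cells tends to zero. So almost every point of $[0,1]$ lies in arbitrarily short cheap intervals. By Vitali's covering theorem, $I$ is covered, up to a null set, by disjoint cheap subintervals of arbitrarily small length. The null set contributes no Hausdorff measure, so $\mathcal H(R^\theta(I))\le|I|/c$. Letting $c\uparrow c_d$ gives
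$$c_d\,\mathcal H(R^\theta(I))\le|I|. \tag{12}$$

### 4.5 Upper bound on covering numbers

Fix $\eta>0$ and a nondegenerate closed rational interval $I\subset[0,1]$. Let $I^+$ be its closed $3h$-neighbourhood. Define
$$\tau_0=\min I^+,\qquad\tau_{k+1}=\inf\{a>\tau_k:\|Z(a)-Z(\tau_k)\|>h\}.$$
The waiting times are i.i.d. copies of $\sqrt h\,T$. By coordinatewise monotonicity, each $Z([\tau_k,\tau_{k+1}))$ has diameter at most $h$. By (6) and Chernoff's bound, w.o.p.
$$N_h\big(\overline{Z(I^+)}\big)\le\frac{(1+\eta)|I|}{\kappa_d\sqrt h}. \tag{13}$$

If $d=2$, call $j$ *wide* when both coordinate projections of $Q(J_j^+)$ have diameter greater than $\eta h$. If $d=1$, no index is wide. When $J_j$ meets $I$ and $j$ is not wide, $Q(J_j^+)$ lies within $\eta h$ of $\overline{Z(I^+)}$.

By (3), an index is wide with probability at most $9h/\eta$. These events are independent within each residue class modulo $4$. A class therefore contains $k$ or more wide indices with probability at most $(9/\eta)^k/k!$. So w.o.p. there are at most $h^{-1/8}$ wide indices. Also $\max_jn_j\le h^{-1/8}$ w.o.p., since $n_j$ has all moments.

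Transfer these two bounds and (13) to the grid. Use (8) for the cells that are not wide and (9) for the wide cells. For all $\theta$ and all small $h$,
$$N_{(1+3\eta)h}(R^\theta(I))\le\frac{(1+\eta)|I|}{\kappa_d\sqrt h}+h^{-1/4}.$$
The function $N_\varepsilon$ is monotone in $\varepsilon$, and successive values of $h$ have ratio tending to $1$. Letting $\eta\to0$, we get
$$\limsup_{\varepsilon\downarrow0}\kappa_d\sqrt\varepsilon N_\varepsilon(R^\theta(I))\le|I|. \tag{14}$$

Now let $C$ be compact and put $C'=C\cap R^\theta([0,1])$. The set $E'=\{A_1^\theta(x_1):x\in C'\}$ is compact, and $C'\subset R^\theta(E')$. Moreover $E'$ differs from $[0,1]\cap(Z^\theta)^{-1}(C)$ only at jump levels of $Z^\theta$, so $|E'|=\nu^\theta(C)$. Cover $E'$ by finitely many rational intervals of total length close to $|E'|$. Then (12) and (14) give
$$c_d\mathcal H(C')\le\nu^\theta(C),\qquad\limsup_{\varepsilon\downarrow0}\kappa_d\sqrt\varepsilon N_\varepsilon(C')\le\nu^\theta(C). \tag{15}$$

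### 4.6 Lower bound on covering numbers

With $I$ and $\eta$ as before, put $\sigma_0=\min I$ and
$$\sigma_{k+1}=\inf\{a>\sigma_k+\eta\sqrt h:\|Z(a)-Z(\sigma_k+\eta\sqrt h)\|>h\}.$$
The waiting times are i.i.d. copies of $\sqrt h(\eta+T)$. So w.o.p. at least $|I|/((\kappa_d+2\eta)\sqrt h)$ of the blocks $[\sigma_k,\sigma_k+\eta\sqrt h]$ lie in $I$. Transfer this to the grid, and fix any $\theta$.

Shrink each block of $Z^{\theta'}$ by $2h$ at both ends. For small $h$, the shrunken blocks have length at least $\eta\sqrt h/2$. By (7) and strict monotonicity, their images under $Z^\theta$ are at mutual distances greater than $h$.

Let $C,C'$ be as above and put $E=[0,1]\cap(Z^\theta)^{-1}(C)$. At most $2|I\setminus E|/(\eta\sqrt h)$ shrunken blocks in $I$ miss $E$. Hence
$$\liminf_{h\to0}\sqrt h\,N_h(Z^\theta(E\cap I))\ge\frac{|I|}{\kappa_d+2\eta}-\frac{2|I\setminus E|}{\eta}.$$
Choose finitely many disjoint closed rational intervals in $[0,1]$ whose union differs from $E$ by a set of measure at most $\eta^2$. Their images under $Z^\theta$ are at positive distances from one another, so the lower bounds add:
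$$\liminf_{h\to0}\sqrt h\,N_h(C')\ge\frac{|E|-\eta^2}{\kappa_d+2\eta}-2\eta.$$
Let $\eta\to0$ and use monotonicity to pass from $h$ to all $\varepsilon$. This gives $\liminf\kappa_d\sqrt\varepsilon N_\varepsilon(C')\ge\nu^\theta(C)$. Together with (10) and (15), it proves Proposition 8. ∎

## 5. The local structure of the landscape

### 5.1 A countable family of fields

Take rationals $\eta>0$ and $q_1,q_2$ with $q_2-q_1>2\eta$. Put
$$T_m(x)=(1-|x-q_m|/\eta)^+,\qquad v(x)=2\sup_{x'\le x}T_2(x'),$$
$$g_2=T_1+2T_2,\qquad g_1=g_2-v.$$
Then $g_2-g_1$ is nondecreasing, and
$$g_m(x)\le g_m(q_m)-1\qquad\text{whenever }|x-q_m|\ge\eta. \tag{16}$$

For $H\in\mathbb N$, repeat the construction in (L5) with $W_m+Hg_m$ in place of $W_m$. Call the resulting initial conditions $f_m^H$. We have $f_1^H=W_1+Hg_1$. Monotonicity of $g_2-g_1$ gives
$$W_2+Hg_2\le f_2^H\le W_1+M+Hg_2.$$
Thus $|f_m^H(x)-Hg_m(x)|\le C(1+|x|)$, with $C$ independent of $H$. Together with (16) and (L2), this gives the following pathwise statement.

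**Localization.** *For every $t>r$ and every bounded set of $y$, once $H$ is large enough, all maximizers of $f_m^H(z)+\mathcal L(z,r;y,t)$ lie in $(q_m-\eta,q_m+\eta)$, for $m=1,2$.*

For rational $r$, let $\mathcal F_r$ be the countable family of fields (1) obtained as $\eta,q_1,q_2,H$ vary. Define $\hat{\mathcal F}_{-r}$ in the same way from $\hat{\mathcal L}$, starting at time $-r$ and using an independent copy of $(W_1,W_2)$.

Each $g_m$ has a bounded, compactly supported derivative. By the Cameron–Martin theorem, $(W_m+H(g_m-g_m(0)))_{m=1,2}$ has a law equivalent to that of $(W_1,W_2)$. Adding constants to the $W_m$ only adds a constant to the field. Also, $\mathcal F_r$ and $\hat{\mathcal F}_{-r}$ are independent by (L1).

Therefore, almost surely, **the conclusion of Proposition 8 holds for every field in $\mathcal F_r$ and every pair in $\hat{\mathcal F}_{-r}\times\mathcal F_r$, for every rational $r$**, at all times after their starting times.

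We work on this event from now on. Theorems 1 and 2 concern $\mathcal L$ alone, so Fubini's theorem removes the auxiliary Brownian motions at the end.

### 5.2 An exact local representation

**Proposition 11.** *Almost surely, for every $s<t$ and every compact interval $K$, there are a rational $r\in(s,t)$ and points $z_1<\dots<z_n$ with the following properties. Put $F_i(x)=\mathcal L(x,s;z_i,r)$ and $G_i(y)=\mathcal L(z_i,r;y,t)$.*

*(a) On $K^2$,*
$$\mathcal L(x,s;y,t)=\max_i\{F_i(x)+G_i(y)\}.$$
*For $i<j$, both $F_j-F_i$ and $G_j-G_i$ are nondecreasing. Call $i$ active at $(x,y)$ if it attains this maximum.*

*(b) Let $y_0\in K$ and $i<j$. If each of $i,j$ is active at some point of $K\times\{y_0\}$, then there is $\Delta\in\mathcal F_r$ such that $G_j-G_i-\Delta_t$ is constant near $y_0$.*

*(c) Let $x_0\in K$ and $i<j$. If each of $i,j$ is active at some point of $\{x_0\}\times K$, then there is $\hat\Delta\in\hat{\mathcal F}_{-r}$ such that $F_j(x)-F_i(x)+\hat\Delta_{-s}(-x)$ is constant near $x_0$.*

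*Proof.* Fix a nondegenerate compact interval $J\subset(s,t)$. By Lemma 3(b), the geodesics from $K\times\{s\}$ to $K\times\{t\}$ have finitely many restrictions to $J$. The coincidence set of two restrictions is closed, so its boundary is closed and nowhere dense.

Choose $[r-\delta,r+\delta]$ in the interior of $J$, with $r$ rational and $\delta>0$, avoiding all these boundaries. On this interval, any two of the geodesics are identical or disjoint. Denote their distinct restrictions by $\pi_1<\dots<\pi_n$, and put $z_i=\pi_i(r)$. Part (a) follows from (L1) and (L3).

For (b), suppose $i$ is active at $(x,y_0)$. Every geodesic from $(z_i,r)$ to $(y_0,t)$ extends to a geodesic from $(x,s)$. It therefore passes through $p_i=(\pi_i(r+\delta),r+\delta)$. By Lemma 3(a), for some $\eta>0$,
$$\mathcal L(z,r;y,t)=\mathcal L(z,r;p_i)-\mathcal L(z_i,r;p_i)+G_i(y) \tag{17}$$
whenever $|z-z_i|<2\eta$ and $|y-y_0|<2\eta$. The same holds for $j$.

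Take $\eta$ rational, valid for both indices, and less than $(z_j-z_i)/4$. Choose rationals $q_1,q_2$ within $\eta$ of $z_i,z_j$, respectively. For large $H$, localization and (17) show that near $y_0$ the solutions started from $f_1^H$ and $f_2^H$ equal $G_i$ and $G_j$, up to constants. Their difference is the required field.

Part (c) is the same argument for $\hat{\mathcal L}$, using $[r-\delta,r]$. Here $F_i(x)=\hat{\mathcal L}(-z_i,-r;-x,-s)$, and the reversed order $-z_j<-z_i$ accounts for the sign. ∎

## 6. Proofs of the main theorems

### Proof of Theorem 2

Fix $s<t$, admissible $f_1,f_2$, and $y_0\in\mathbb R$. By (L2), the maximizers defining the two solutions on $[y_0-1,y_0+1]$ lie in a compact interval $K$. Enlarge $K$ to contain $[y_0-1,y_0+1]$, and apply Proposition 11. Near $y_0$, the $m$-th solution is
$$\max_i\{a_{m,i}+G_i(y)\},\qquad a_{m,i}=\max_{x\in K}\{f_m(x)+F_i(x)\}.$$

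The largest maximizing index is nondecreasing in $y$. It therefore equals a constant $i_m$ on some interval $(y_0,y_0+\rho]$. By continuity, $i_m$ is also maximizing at $y_0$. Hence $i_m$ is active at $(x,y_0)$ for any $x$ attaining $a_{m,i_m}$.

After decreasing $\rho$, Proposition 11(b) shows that on $[y_0,y_0+\rho]$ the function $w$ is either constant or equal to $\pm\Delta_t$ plus a constant, for some $\Delta\in\mathcal F_r$. The same holds to the left of $y_0$.

Every compact interval thus splits into finitely many intervals of this kind. So $w$ has locally bounded variation. On each nonconstant piece, $|dw|=d\Delta_t$, and $S(w)$ agrees with $S(\Delta_t)$ except possibly at the endpoints. Proposition 8 with $d=1$ and Lemma 5 finish the proof. ∎

### Proof of Theorem 1(b)

Apply Theorem 2 with $f_m$ equal to $0$ at $x_m$ and $-\infty$ elsewhere. It shows that $\operatorname{supp}\mu^{x_1,x_2}_{s,t}$ exactly carries $\mu^{x_1,x_2}_{s,t}$, for all parameters simultaneously.

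By Lemma 4, $\mathcal D^{x_1,x_2}_{s,t}$ is closed, and for every $\delta>0$,
$$\operatorname{supp}\mu^{x_1,x_2}_{s,t}\subset\mathcal D^{x_1,x_2}_{s,t}\subset\operatorname{supp}\mu^{x_1-\delta,x_2+\delta}_{s,t}.$$
The middle set is therefore regular. For compact $C$,
$$\mu^{x_1,x_2}_{s,t}(C)\le c_1\mathcal H\big(C\cap\mathcal D^{x_1,x_2}_{s,t}\big)\le\mu^{x_1-\delta,x_2+\delta}_{s,t}(C).$$
Let $\delta\downarrow0$. ∎

### Proof of Theorem 1(a)

Fix $s<t$ and write $\mu=\mu_{s,t}$. By Lemma 4, $\mathcal D_{s,t}=\operatorname{supp}\mu$. By Lemma 5, it suffices to work near an arbitrary point $(x_0,y_0)$.

Apply Proposition 11 with $x_0,y_0$ in the interior of $K$. Keep only the indices active at $(x_0,y_0)$, and put $H_i(x,y)=F_i(x)+G_i(y)$. On a sufficiently small open square $U$ around $(x_0,y_0)$, we still have $\mathcal L(x,s;y,t)=\max_iH_i(x,y)$. By parts (b) and (c) of the proposition, we can also arrange that for each remaining pair $i<j$,
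$$H_j(x,y)-H_i(x,y)=A_2(y)-A_1(-x)\qquad\text{on }U.$$
Here $A_1=\hat\Delta_{-s}-b_1$ and $A_2=\Delta_t-b_2$. The pair $(\hat\Delta,\Delta)\in\hat{\mathcal F}_{-r}\times\mathcal F_r$ and the constants $b_1,b_2$ depend on $i,j$.

Observe that
$$(A_2(y)-A_1(-x))^+=\int\mathbf 1\{x\ge-Z_1^A(a)\}\,\mathbf 1\{y>Z_2^A(a)\}\,da.$$
Thus, on $U$, $\partial_x\partial_y\max(H_i,H_j)$ is the image of $\nu^A$ under reflection of the first coordinate. Let $R_{ij}$ be the image of $R^A(\mathbb R)$ under that reflection. By Proposition 8, $R_{ij}$ is regular, and
$$\partial_x\partial_y\max(H_i,H_j)=c_2\mathcal H|_{R_{ij}}\qquad\text{on }U.$$
The sets $E_{ij}\subset U$ of Lemma 6 are disjoint, so that lemma gives
$$\mu|_U=c_2\mathcal H|_R,\qquad R=\bigcup_{i<j}(R_{ij}\cap E_{ij}). \tag{18}$$

We claim that $R$ is relatively closed in $U$. By definition,
$$R_{ij}\cap U=U\cap\big(S(F_j-F_i)\times S(G_j-G_i)\big)\cap\{H_i=H_j\}.$$
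Let $V_{ij}\supset E_{ij}$ be the relatively closed subset of $U$ on which both $i$ and $j$ are active. A point of $R_{ij}\cap V_{ij}$ lies in $E_{kl}$ for some $k\le i<j\le l$. By monotonicity,
$$S(F_j-F_i)\subset S(F_l-F_k),\qquad S(G_j-G_i)\subset S(G_l-G_k).$$
The point therefore lies in $R_{kl}\cap E_{kl}$. Hence $R=\bigcup_{i<j}(R_{ij}\cap V_{ij})$, which proves the claim.

Now (18) implies that $\operatorname{supp}\mu\cap U\subset R$ and $\mathcal H(R\setminus\operatorname{supp}\mu)=0$. Consequently $\mu=c_2\mathcal H|_{\operatorname{supp}\mu}$ on $U$. Moreover, $\operatorname{supp}\mu\cap U$ lies in $\bigcup_{i<j}R_{ij}$, which is regular by Lemma 5. So $\mathcal D_{s,t}$ exactly carries $\mu_{s,t}$. ∎

### The dimension statement

By (L2), as $|y|\to\infty$,
$$\mathcal L(x_2,s;y,t)-\mathcal L(x_1,s;y,t)=\frac{2(x_2-x_1)}{t-s}\,y+O(\log^2|y|).$$
So none of the measures in Theorem 1 vanishes. Each set therefore has positive $\mathcal H$-measure, and hence Hausdorff dimension at least $1/2$. The covering asymptotics show that each bounded part has upper box dimension at most $1/2$. The Hausdorff and packing dimensions thus both equal $1/2$. ∎
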